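\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=(\arabic*),topsep=2pt,itemsep=0pt}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\tw}{\mathsf{tw}}
\newcommand{\atw}{\alpha\textnormal{-}\mathsf{tw}}
\newcommand{\aloc}{\alpha^{\mathsf{loc}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}

\title{On dominated separators in graphs excluding a forest-like induced minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

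\begin{abstract}
Gartland and Lokshtanov conjectured that graphs excluding a fixed planar graph $H$ as an induced minor have balanced separators that are dominated by a constant number of vertices. This induced analogue of the Grid Theorem makes no assumption on degrees, cliques, or stars, and it has been open even when $H$ is a tree.

We prove the conjecture whenever $H$ is a disjoint union of apex-forests and ladders, and whenever $H$ is planar and the two ends of some edge meet all of its cycles. Graphs excluding such an induced minor also satisfy the conjectured induced variant of Menger's Theorem. As a further consequence, forests, apex-forests, and ladders have the induced Erd\H{o}s--P\'osa property in the class of all graphs.
\end{abstract}

\section{Introduction}

The Grid Theorem of Robertson and Seymour \cite{RS} says that excluding a planar minor forces balanced separators of constant size. For \emph{induced minors}, where only vertex deletions and edge contractions are allowed, size is the wrong measure of a separator, as complete graphs show. The same difficulty arises for Menger's Theorem if no edges are allowed between the paths.

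One response is to restrict the neighbourhoods of vertices. For bounded maximum degree, Korhonen \cite{Korhonen} proved an induced Grid Theorem, and induced variants of Menger's Theorem were found by Gartland, Korhonen, and Lokshtanov \cite{GKL} and by Hendrey, Norin, Steiner, and Turcotte \cite{HNST}. Gollin, Hatzel, and Wiederrecht \cite{GHW} carried both results over to clique-sparse classes, in which the degree is bounded once true twins are identified.

For unrestricted graphs, the right measure of a separator is believed to be the number of vertices needed to dominate it. Given non-negative weights on the vertices of a graph $G$, a set $S$ is a \emph{balanced separator} if each component of $G-S$ has at most half of the total weight.

\begin{conjecture}[Gartland, Lokshtanov \cite{Gartland}; see also \cite{CMPR}]\label{conj:GL}
For every planar graph $H$ there is an integer $s$ such that every vertex-weighted graph without $H$ as an induced minor has a balanced separator $N[X]$ with $|X|\le s$.
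\end{conjecture}

The conjecture is known for paths \cite{Bacso}, for cycles \cite{CPPT}, for $K_{2,t}$ and $K_5$ minus an edge \cite{DMS}, for wheels \cite{CGKM}, and for disjoint unions of cycles or thetas \cite{CMPRR}. For trees, the most general result we know of is due to Czy\.zewska, Masa\v{r}\'ik, Pilipczuk, and Rz\k{a}\.zewski \cite{CMPR}. It covers subdivisions of caterpillars with two pendant vertices added at each leaf.

\paragraph{Our results.}
We prove Conjecture~\ref{conj:GL} for two families of planar graphs. Together they contain all forests and all the graphs just listed.

An \emph{apex-forest} is a graph that becomes a forest when at most one vertex is deleted. A \emph{forest-ladder} is built from two disjoint paths $x_1\dots x_n$ and $y_1\dots y_n$ by attaching a tree $T_i$ at each vertex $x_i$, so that $x_i$ is its root, and joining $y_i$ to an arbitrary set of vertices of $T_i$. The induced minors of forest-ladders include all apex-forests and all $(2\times n)$-grids. They are closed under disjoint union, since two forest-ladders can be concatenated with a spare pair $x_i,y_i$ between them, which is then deleted.

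\begin{theorem}\label{thm:separators}
Conjecture~\ref{conj:GL} holds for every graph $H$ such that
\begin{enumerate}
\item $H$ is an induced minor of a forest-ladder, or
\item $H$ is planar and has an edge $uv$ for which $H-u-v$ is a forest.
\end{enumerate}
\end{theorem}

We call the graphs in (1) and (2) \emph{forest-like}. They have treewidth at most three. We do not settle Conjecture~\ref{conj:GL} for large grids, nor the induced variant of Menger's Theorem for arbitrary graphs.

\subsection{Dominated brambles}

Two vertex sets \emph{touch} if they intersect or are joined by an edge, and otherwise they are \emph{anticomplete}. A \emph{bramble} is a family of connected vertex sets that pairwise touch. It is \emph{$s$-dominated} if some set of at most $s$ vertices touches all of its members. Our main result is the following.

\begin{theorem}\label{thm:main}
For every forest-like graph $H$ there is an integer $s=s(H)$ such that every bramble in a graph without $H$ as an induced minor is $s$-dominated.
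\end{theorem}

Applied to the bramble of all connected sets with more than half of the total weight, this gives Theorem~\ref{thm:separators}. We now describe three other consequences.

\paragraph{The induced variant of Menger's Theorem.}
It is conjectured that a graph without $k$ pairwise anticomplete $A$-$B$-paths has an $A$-$B$-separator whose domination number is bounded in terms of $k$. See \cite{AHJKW,GKL,GP,GHW,HNST} for this conjecture and its relatives. In our classes it holds with a linear bound, and the paths may be replaced by any family of connected sets.

\begin{theorem}\label{thm:menger}
Let $H$ be forest-like, let $G$ be a graph without $H$ as an induced minor, and let $\cF$ be a family of connected vertex sets of $G$. For every $k\geq 1$, either $\cF$ has $k$ pairwise anticomplete members, or there is a set $X$ of at most $4s(H)k$ vertices such that $N[X]$ meets every member of $\cF$.
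\end{theorem}

\paragraph{The induced Erd\H{o}s--P\'osa property.}
Write $kH$ for the disjoint union of $k$ copies of $H$. Czy\.zewska, Masa\v{r}\'ik, Pilipczuk, Reinald, and Rz\k{a}\.zewski \cite{CMPRR} conjectured the next statement for all planar graphs $H$ and proved it for cycles and thetas. Chudnovsky, Reinald, and Thomass\'e \cite{CRT} proved the variant in which the anticomplete copies of $H$ are ordinary minors.

\begin{theorem}\label{thm:EP}
For every induced minor $H$ of a forest-ladder there is a function $f$ with the following property. Every graph $G$ either has $kH$ as an induced minor, or has a set $X$ of at most $f(k)$ vertices such that $G-N[X]$ does not have $H$ as an induced minor.
\end{theorem}

\paragraph{Treewidth and $\boldsymbol{\alpha}$-treewidth.}
As in \cite{GHW}, let $\aloc(G)$ be the largest independence number of a closed neighbourhood in $G$, and let $\atw(G)$ be the tree-independence number. Bounds on $\atw(G)$ in terms of $\aloc(G)$ are known when $G$ excludes a wheel \cite{CHMW}, a ladder \cite{CW}, or an apex-forest \cite{HJ} as an induced minor. Theorem~\ref{thm:main} gives a linear bound for all of these at once.

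\begin{corollary}
Let $H$ be forest-like and let $s=s(H)$. Every graph $G$ without $H$ as an induced minor satisfies $\tw(G)\le s(\Delta(G)+1)$ and $\atw(G)\le 4s\cdot\aloc(G)+1$.
\end{corollary}

\begin{proof}
Every bramble is met by a set $N[X]$ with $|X|\le s$. This set has size at most $s(\Delta(G)+1)$ and independence number at most $s\cdot\aloc(G)$. If $\tw(G)\ge k$, then some bramble is met by no set of size at most $k$ \cite{ST}. If $\atw(G)\ge 4k-2$, then some bramble is met by no set of independence number less than $k$ \cite{CHMW}.
\end{proof}

\paragraph{Common neighbours: the main obstacle.}
The closest earlier work is that of Hickingbotham and Joret \cite{HJ}, who use brambles to find apex-forests in graphs without large induced stars, and that of Nguyen, Scott, and Seymour \cite{NSS}, whose results for an excluded forest give separators covered by boundedly many balls of bounded radius.

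We grow a forest one branch set at a time, and each branch set has to keep neighbours of its own that lead to the bramble. Without a restriction on stars, a new branch set may be adjacent to all such neighbours of an old one. Lemma~\ref{lem:avoid} shows that this cannot happen for all of the candidates for the new branch set. That lemma holds for an arbitrary excluded induced minor, planar or not. We use it to grow the forest in Section~\ref{sec:grow}, and add the remaining vertices of $H$ in Sections~\ref{sec:ladder} and~\ref{sec:edge}. Theorems~\ref{thm:menger} and~\ref{thm:EP} are proved in Section~\ref{sec:EP}.

\section{Preliminaries}

All graphs are finite and simple, and $[n]=\{1,\dots,n\}$. For a vertex set $X$, we write $N[X]$ for the set of vertices that touch $X$, and $N(X)=N[X]\setminus X$. A vertex set is \emph{connected} if it is non-empty and induces a connected graph. A \emph{model} of $H$ in $G$ is a family of disjoint connected \emph{branch sets} $U_v$, for $v\in V(H)$, such that distinct sets $U_u$ and $U_v$ touch exactly when $uv\in E(H)$. Thus $H$ is an induced minor of $G$ if and only if it has a model in $G$.

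The following observation allows us to work with overlapping sets.

\begin{observation}\label{obs:model}
Suppose that $G$ has pairwise anticomplete connected sets $U_v$, for $v\in V(H)$, and pairwise anticomplete connected sets $W_e$, for $e\in E(H)$, such that $U_v$ touches $W_e$ if and only if $v$ is an end of $e$. Then $H$ is an induced minor of $G$.
\end{observation}

\begin{proof}
For each edge $e=uv$, take a shortest $U_u$-$U_v$-path in $G[U_u\cup W_e\cup U_v]$. Its interior lies in $W_e$. Adding each such interior to one of its two sets $U_u,U_v$ gives a model of $H$.
\end{proof}

\paragraph{Masses.}
A \emph{mass} on a finite set $\Omega$ is a map $\mu\colon 2^\Omega\to\mathbb{R}$ with $\mu(\emptyset)=0$ and $\mu(A)\le\mu(A\cup B)\le\mu(A)+\mu(B)$ for all $A,B\subseteq\Omega$. We need the main theorem of \cite{CSSS}, in its form for massed graphs.

\begin{theorem}[Chudnovsky, Scott, Seymour, Spirkl, 2021 \cite{CSSS}]\label{thm:CSSS}
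For every graph $J$ there is an $\varepsilon\in(0,1)$ with the following property. Let $G$ be a graph with no induced subgraph that is a subdivision of $J$, and let $\mu$ be a mass on $V(G)$ with $\mu(V(G))=1$. Then either $\mu(N[v])\ge\varepsilon$ for some vertex $v$, or there are two anticomplete sets, each of mass at least $\varepsilon$.
\end{theorem}

\paragraph{Shattered sets.}
The \emph{traces} of a family $\cQ$ of vertex sets on a vertex set $Y$ are the sets $N[Q]\cap Y$ with $Q\in\cQ$. We say that $\cQ$ \emph{shatters} $Y$ if every subset of $Y$ is a trace. By the Sauer--Shelah Lemma \cite{Sauer,Shelah}, if $\cQ$ shatters no $d$-element subset of $Y$, then it has at most $(|Y|+1)^d$ traces on $Y$.

\section{Masses, shattered sets, and the avoidance lemma}

We first iterate Theorem~\ref{thm:CSSS} and pass from vertices to connected sets.

\begin{lemma}\label{lem:split}
For every graph $H$ and every $n\ge1$ there is an integer $K(H,n)$ with the following property. Let $G$ be a graph without $H$ as an induced minor, let $\cQ$ be a family of connected sets in $G$, let $\mu$ be a mass on $\cQ$, and let $r>0$. Suppose that $\mu(\cQ)\ge K(H,n)r$ and that, for each $Q\in\cQ$, the family of members touching $Q$ has mass at most $r$. Then $\cQ$ has $n$ subfamilies, each of mass greater than $r$, such that members of different subfamilies are anticomplete.
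\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph on $\cQ$ in which two members are adjacent if they touch, and let $J$ be obtained from $H$ by subdividing every edge once. By Observation~\ref{obs:model}, no induced subgraph of $\Gamma$ is a subdivision of $J$. Take $\varepsilon$ from Theorem~\ref{thm:CSSS}. After normalising $\mu$, that theorem shows that every subfamily of mass $M>r/\varepsilon$ contains two subfamilies of mass at least $\varepsilon M$ that are anticomplete in $\Gamma$. Splitting $n-1$ times proves the lemma with $K(H,n)=\lceil\varepsilon^{-n}\rceil$.
\end{proof}

The next lemma is our main tool. Its dichotomy follows the one with which Ding, Seymour, and Winkler \cite{DSW} bound the transversal number of a hypergraph, and its second case is the double sampling argument of Haussler and Welzl \cite{HW}. Those arguments give no control over adjacencies on either side of the structure they find. We obtain this control by running them across the parts supplied by Lemma~\ref{lem:split}.

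\begin{lemma}\label{lem:avoid}
For every graph $H$ there is a positive integer $c=c(H)$ with the following property. Let $G$ be a graph without $H$ as an induced minor, and let $r>0$. Let $\mu$ be a mass on a family $\cQ$ of connected sets in $G$, and let $\nu$ be a mass on a set $Z\subseteq V(G)$. Suppose that
\begin{enumerate}
\item the members of $\cQ$ that touch any one member of $\cQ$, or any one vertex of $Z$, form a family of mass at most $r$,
\item $\nu(Z\cap N[z])\le r$ for every $z\in Z$, and
\item $\mu(\cQ)\ge cr$ and $\nu(Z)\ge cr$.
\end{enumerate}
Then $\nu(Z\setminus N[Q])\ge r$ for some $Q\in\cQ$.
\end{lemma}

\begin{proof}
By adding a component to $H$, we may assume that $H$ has $h\ge2$ vertices and $m\ge1$ edges. Let $\delta=h^{-3}$, and choose an integer $t\ge16/\delta$ with
\[
(2t+1)^{2h}\,2^{-\delta t/4}\le 1/4 .
\]
Let $n=2t/\delta+4^{t+1}m$ and $c=\max\{2K(H,tm),\,tK(H,n)\}$. Suppose for a contradiction that $\nu(Z\setminus N[Q])<r$ for every $Q\in\cQ$.

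Apply Lemma~\ref{lem:split} to the singletons in $Z$, with $2r$ in place of $r$. We obtain pairwise anticomplete sets $Z_{g,e}\subseteq Z$, for $g\in[t]$ and $e\in E(H)$, each of mass greater than $2r$. Hence
\begin{equation}\label{eq:common}
\text{any two members of $\cQ$ touch a common vertex in each set $Z_{g,e}$.}
\end{equation}
Let $Z_g=\bigcup_e Z_{g,e}$. Now apply Lemma~\ref{lem:split} to $\cQ$, with $tr$ in place of $r$. We obtain subfamilies $\cQ_1,\dots,\cQ_n$, each of mass greater than $tr$, such that members of different subfamilies are anticomplete. By the first hypothesis,
\begin{equation}\label{eq:miss}
\text{any $t$ vertices of $Z$ are anticomplete to some member of each $\cQ_i$.}
\end{equation}

\emph{Case 1: for some $g\in[t]$ there is a probability distribution on $\bigcup_i\cQ_i$ under which each $\cQ_i$ has probability at most $\delta$, and each vertex of $Z_g$ is touched with probability at most $\delta$.}

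Draw members $Q_v$, for $v\in V(H)$, independently from this distribution. For each edge $e=uv$, use \eqref{eq:common} to choose a vertex $z_e\in Z_{g,e}$ that touches $Q_u$ and $Q_v$, by a rule that depends only on $e$, $Q_u$, and $Q_v$. Two given sets $Q_u,Q_v$ lie in the same subfamily with probability at most $\delta$. If $w$ is not an end of $e$, then $Q_w$ is independent of $z_e$, so they touch with probability at most $\delta$. As $(\binom h2+mh)\delta<1$, there is an outcome in which none of these events occurs. Observation~\ref{obs:model}, with $U_v=Q_v$ and $W_e=\{z_e\}$, gives $H$ as an induced minor, a contradiction.

\emph{Case 2: there is no such distribution for any $g$.}

By the minimax theorem, for each $g$ there is a probability distribution $\sigma_g$ on the disjoint union of $Z_g$ and $[n]$ such that
\[
\sigma_g(Z_g\cap N[Q])+\sigma_g(i)>\delta\qquad\text{for all $i\in[n]$ and $Q\in\cQ_i$.}
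\]
Call $i$ \emph{good} if $\sigma_g(i)\le\delta/2$ for all $g$. At least $n-2t/\delta=4^{t+1}m$ indices are good. Moving the weight of $\sigma_g$ on $[n]$ to an arbitrary vertex of $Z_g$, we get a probability distribution $\pi_g$ on $Z_g$. It gives probability at least $\delta/2$ to $N[Q]$ whenever $Q\in\cQ_i$ and $i$ is good.

For each $g\in[t]$, draw vertices $x_g$ and $x'_g$ from $\pi_g$, all independently, and let $Y$ be the set of vertices drawn. Fix a good index $i$. Let $E_i$ be the event that some member of $\cQ_i$ touches no $x_g$ but touches $x'_g$ for at least $\delta t/4$ values of $g$.

Given $x_1,\dots,x_t$, choose $Q\in\cQ_i$ anticomplete to them by \eqref{eq:miss}. The number of vertices $x'_g$ that touch $Q$ is a sum of independent indicators with mean $M\ge\delta t/2\ge8$. By Chebyshev's inequality, it is less than $M/2$ with probability at most $4/M$. Hence $E_i$ has probability at least $1/2$.

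On the other hand, the distribution does not change if we swap $x_g$ and $x'_g$ with probability $1/2$, independently for each $g$. Condition on the vertices before the swaps, which fixes $Y$. A given trace on $Y$ can witness $E_i$ only if it contains exactly one entry of at least $\delta t/4$ pairs, and the swaps put all these entries second. This has probability at most $2^{-\delta t/4}$. If $\cQ_i$ shatters no $2h$-element subset of $Y$, then it has at most $(2t+1)^{2h}$ traces, and $E_i$ has conditional probability at most $1/4$. It follows that $\cQ_i$ shatters some $2h$-element subset of $Y$ with probability at least $1/4$.

By averaging, there is an outcome in which this holds for at least $4^tm$ indices $i$. Since $Y$ has at most $4^t$ subsets, $m$ of the families $\cQ_i$ shatter the same $2h$-element set. This set has at most two vertices in each $Z_g$, so it contains $h$ pairwise non-adjacent vertices $z_v$, for $v\in V(H)$. Assign these $m$ families bijectively to the edges of $H$. For $e=uv$, choose a member $W_e$ of its family that touches $z_u$ and $z_v$ and no other $z_w$. Observation~\ref{obs:model}, with $U_v=\{z_v\}$, again gives a contradiction.
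\end{proof}

\section{Growing a forest towards a bramble}\label{sec:grow}

In this section and the next two, $G$ is a graph without $H$ as an induced minor, $c=c(H)$ is the constant from Lemma~\ref{lem:avoid}, and $\cB$ is a bramble in $G$.

For $X\subseteq V(G)$, all members of $\cB$ that are anticomplete to $X$ lie in the same component of $G-N[X]$. Let $\beta(X)$ be the vertex set of this component, and let $\beta(X)=\emptyset$ if there are no such members. We repeatedly use that
\begin{equation}\label{eq:beta}
\text{if $\beta(X')$ is anticomplete to $X$, then $\beta(X')\subseteq\beta(X)$.}
\end{equation}
In particular, this applies when $X\subseteq X'$.

Let $U\subseteq F\subseteq V(G)$. We think of $F$ as the model built so far and of $U$ as one of its branch sets. A \emph{port} of $U$ in $F$ is a vertex of $N(U)\setminus N[F\setminus U]$. A port \emph{survives} a set $X$ if it lies outside $N[X]$ and has a neighbour in $\beta(F\cup X)$. We say that $U$ is \emph{$r$-open in $F$} if, for every $X\subseteq V(G)$ with $|X|<r$, some port of $U$ survives $X$. In this case $\beta(F\cup X)\ne\emptyset$ for all these sets $X$.

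The \emph{rank} $\rho_F(D)$ of a vertex set $D$ is the least size of a set $X\subseteq V(G)$ for which $\beta(F\cup X)$ is anticomplete to $D$. Adding a vertex to $D$ increases the rank by at most one, since the vertex can also be added to $X$. This gives a variant of the path argument of Gy\'arf\'as \cite{Gyarfas}.

\begin{lemma}\label{lem:rank}
Let $F,X\subseteq V(G)$ and $r\ge1$, and suppose that $\beta(F\cup X\cup X')\ne\emptyset$ whenever $|X'|\le r$. Then every vertex of $\beta(F\cup X)$ lies in a connected set $D\subseteq\beta(F\cup X)$ with $\rho_F(D)=r+1$.
\end{lemma}

\begin{proof}
The set $\beta(F\cup X)$ meets $\beta(F\cup X')$ whenever $|X'|\le r$, so its rank is at least $r+1$. Starting from the given vertex, add its vertices one at a time, keeping the set connected, until the rank is $r+1$.
\end{proof}

\begin{lemma}\label{lem:new}
Let $F\subseteq V(G)$ and $r\ge1$, and suppose that $\beta(F\cup X)\ne\emptyset$ whenever $|X|\le2r+1$. Let $D\subseteq\beta(F)$ have rank $\rho_F(D)=r+1$, and let $z\in V(G)\setminus F$. Then $Q=D\cup\{z\}$ is $r$-open in $F\cup Q$.
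\end{lemma}

\begin{proof}
Let $X_D$ be a set of size $r+1$ that witnesses the rank of $D$, and let $|X|<r$. Put $C=\beta(F\cup X\cup\{z\})$ and $C'=\beta(F\cup Q\cup X)$. By \eqref{eq:beta},
\[
\emptyset\ne\beta(F\cup X\cup\{z\}\cup X_D)\subseteq C'\subseteq C .
\]
As $|X\cup\{z\}|\le r$, the set $C$ touches $D$, while $C'$ does not. Since $C$ is connected, some vertex $y\in C\setminus C'$ has a neighbour in $C'$. Then $y\in N[F\cup Q\cup X]$ and $y\notin Q$, while $y\in C$ gives $y\notin N[F\cup X]$. So $y$ is a port of $Q$ in $F\cup Q$ that survives $X$.
\end{proof}

We can now add a branch set at a prescribed place while keeping all branch sets open.

\begin{lemma}\label{lem:extend}
Let $m,r\ge1$, and let $U_1,\dots,U_m$ be disjoint subsets of $F\subseteq V(G)$, each $5cmr$-open in $F$. Then there is a connected set $Q\subseteq V(G)\setminus F$ that touches $U_1$ and is anticomplete to $F\setminus U_1$, such that $U_1,\dots,U_m$ and $Q$ are all $r$-open in $F\cup Q$.
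\end{lemma}

\begin{proof}
Let $Z_j$ be the set of ports of $U_j$ in $F$. For $Z\subseteq Z_j$, let $\nu_j(Z)$ be the least size of a set that no vertex of $Z$ survives. Then $\nu_j$ is a mass, $\nu_j(Z_j)\ge5cmr$, and $\nu_j(Z_j\cap N[v])\le1$ for every vertex $v$.

Let $\cQ$ be the family of connected sets $D\subseteq\beta(F)$ that touch $Z_1$ and satisfy $\rho_F(D)=r+1$. For $\cQ'\subseteq\cQ$, let $\mu(\cQ')$ be the least size of a set $X$ such that no member of $\cQ'$ is contained in $\beta(F\cup X)$. This is also a mass. The members touching a given vertex have mass at most $1$, and those touching a given $D\in\cQ$ have mass at most $\rho_F(D)=r+1$.

If $|X|<4cmr$, then some port of $U_1$ has a neighbour in $\beta(F\cup X)$. Applying Lemma~\ref{lem:rank} to this neighbour, we find a member of $\cQ$ inside $\beta(F\cup X)$. Hence $\mu(\cQ)\ge4cmr$.

Let $\cQ^j$ consist of those $D\in\cQ$ with $\nu_j(Z_j\setminus N[D])<4r$. Lemma~\ref{lem:avoid}, with $4r$ in place of $r$, shows that $\mu(\cQ^j)<4cr$. So some $D\in\cQ$ belongs to none of $\cQ^1,\dots,\cQ^m$. Choose $z\in Z_1$ with a neighbour in $D$, and let $Q=D\cup\{z\}$. This set is connected and disjoint from $F$, it touches $U_1$, and it is anticomplete to $F\setminus U_1$. By Lemma~\ref{lem:new}, it is $r$-open in $F\cup Q$.

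Finally, let $j\in[m]$ and $|X|<r$, and let $X_D$ witness the rank of $D$. The set $X'=X\cup X_D\cup\{z\}$ has fewer than $4r$ elements, so some $y\in Z_j\setminus N[D]$ survives $X'$. As $y\notin N[Q]$, it is still a port of $U_j$ in $F\cup Q$. It lies outside $N[X]$ and has a neighbour in $\beta(F\cup X')$, which is contained in $\beta(F\cup Q\cup X)$ by \eqref{eq:beta}. Hence $U_j$ is $r$-open in $F\cup Q$.
\end{proof}

\begin{corollary}\label{cor:forest}
For every forest $T$ and every $r\ge1$ there is an integer $s$, depending only on $H$, $T$, and $r$, with the following property. If $\cB$ is not $s$-dominated, then some set $F\subseteq V(G)$ contains a model of $T$ all of whose branch sets are $r$-open in $F$.
\end{corollary}

\begin{proof}
Every forest is an induced subgraph of a tree, so we may assume that $T$ is a tree. Order its $n$ vertices so that each but the first has exactly one earlier neighbour. Let $r_i=(5cn)^{n-i}r$ and $s=2r_1+1$. Lemmas~\ref{lem:rank} and~\ref{lem:new}, with $F=X=\emptyset$ and $z\in D$, give a connected set that is $r_1$-open in itself. Suppose that we have a model of the subtree on the first $i$ vertices, with all branch sets $r_i$-open in their union. Lemma~\ref{lem:extend} adds a branch set for the next vertex and leaves all branch sets $r_{i+1}$-open.
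\end{proof}

This already proves Theorem~\ref{thm:main} for apex-forests. As the branch set of the apex we take $\beta(F)$ together with one port for each neighbour of the apex, chosen to have a neighbour in $\beta(F)$.

\section{A second tree and forest-ladders}\label{sec:ladder}

To find forest-ladders, we replace the single apex by a second tree. We cannot prescribe its shape, but we can bound its degree. It is built by adding shortest paths away from all earlier junctions, in the spirit of the coarse ear-decompositions of Ahn, Gollin, Huynh, and Kwon \cite{AGHK}.

\begin{lemma}\label{lem:twotrees}
For every tree $T$ with at least two vertices there is an integer $s$, depending only on $H$ and $T$, with the following property. If $\cB$ is not $s$-dominated, then $G$ has an induced minor consisting of $T$, a disjoint tree $S$ of maximum degree at most three, and a matching of all leaves of $T$ into $V(S)$.
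\end{lemma}

\begin{proof}
Let $T$ have $n$ leaves. Apply Corollary~\ref{cor:forest} with $r=9n$ to the disjoint union of $T$ and an $n$-vertex path $S_0$. Let $F$ be the resulting set, and let $C=\beta(F)$. Call the branch sets of the leaves of $T$ \emph{sources} and those of $S_0$ \emph{sinks}.

In each of $n$ steps we add a path, called a \emph{leg}, which \emph{uses} one source and at most one sink. A leg starts at a port of its source and, if it uses a sink, ends at a port of that sink. All its other vertices lie in $C$. We also maintain a set $X$, which is initially empty and grows by at most nine vertices per step. A vertex is \emph{available} if it lies outside $N[X]$ and is either in $C$ or a port of an unused source or sink. We maintain two properties.
\begin{enumerate}
\item No available port has a neighbour on a leg.
\item If an available vertex is on no leg, then all its neighbours on legs lie among three consecutive vertices of a single leg.
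\end{enumerate}

At a given step, let $A$ be the set of available ports of sources. Let $B$ consist of the available ports of sinks and the available vertices that touch a leg. There are an unused source and an unused sink, and each has a port that survives $X$. These two ports are joined through $\beta(F\cup X)$. So the graph induced by the available vertices has an $A$-$B$-path. The new leg $v_0\dots v_k$ is a shortest such path.

By (1), $A$ and $B$ are disjoint, so $k\ge1$. By minimality, the leg is induced, its inner vertices lie in $C$, and $v_0,\dots,v_{k-1}$ are anticomplete to all earlier legs. In particular, $v_k$ is on no earlier leg. Add $v_0,v_1,v_{k-1},v_k$ to $X$. If $v_k$ is a port of a sink, then the new leg uses this sink, and by (1) it is anticomplete to the earlier legs. Otherwise, by (2), the neighbours of $v_k$ on earlier legs span a subpath of one leg with at most three vertices. Call this subpath a \emph{junction}, and add to $X$ its vertices and their neighbours on that leg.

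Consider a vertex outside the new leg that was available before this step. Since the leg is a shortest $A$-$B$-path, the neighbours of this vertex on it lie among three consecutive vertices. They lie in $\{v_0,v_1\}$ if the vertex is in $A$, and in $\{v_{k-1},v_k\}$ if it is in $B$. So a vertex that remains available and has a neighbour on the new leg is in neither $A$ nor $B$. This proves (1) and (2) for the next step.

When a junction is created, its ends are not yet in $X$, as they are adjacent to the available vertex $v_k$. Since it has at most three vertices, it therefore contains no end of a leg and is disjoint from all earlier junctions. After $n$ steps, keep only the branch sets of $T$ and $S_0$ and the legs, and contract every branch set and every junction. Each leg becomes a pendant path attached to a vertex of $S_0$ or to a junction, and no two legs are attached at the same vertex. So $S_0$ and the legs form a tree $S$ of maximum degree at most three. The only edges between $T$ and $S$ join each leaf of $T$ to the first vertex of its leg.
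\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for induced minors of forest-ladders]
We may assume that $H$ is itself a forest-ladder, built on two $n$-vertex paths. Let $d=|V(H)|$ and $M=2^{2n^2}$. Let $T$ be obtained from a path $a_1\dots a_M$ by making each $a_i$ the root of a complete $3Md$-ary tree $R_i$ of depth $d$. By Lemma~\ref{lem:twotrees}, it suffices to find $H$ as an induced minor of the graph formed by $T$, $S$, and the matching.

A set of leaves of $R_i$ is \emph{rich} if it contains all leaves of a complete $d$-ary subtree of depth $d$ with root $a_i$. If the leaves of $R_i$ are partitioned into at most $3M$ sets, then one of them is rich. Indeed, working up from the leaves, we can assign each vertex to a set to which at least $d$ of its children are assigned. A subtree of $S$ is \emph{$i$-rich} if the leaves of $R_i$ matched to it form a rich set.

We first find disjoint subtrees $S_1,\dots,S_M$ of $S$ such that $S_i$ is $i$-rich. Root $S$ at a leaf. Repeatedly choose a lowest vertex whose remaining subtree is $i$-rich for some index $i$ not yet treated, call this subtree $S_i$, and remove it. For every other untreated index $j$, the removed subtree splits into at most three subtrees that are not $j$-rich, namely its top vertex and the subtrees at the children of that vertex. So the remaining tree is still $j$-rich, and all indices get treated.

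Mark the top vertex of each $S_i$. Let $P$ be a path from the root of $S$ to a leaf that always moves to a child whose subtree has the most marked vertices. In each step the number $q$ of marked vertices in the current subtree drops to no less than $(q-1)/2$. Hence at least $2n^2$ vertices $p$ of $P$ are marked, or have a marked vertex in the subtree of their child outside $P$. In the first case let $Y_p$ be the tree $S_i$ with top vertex $p$. In the second case let $Y_p$ be a tree $S_i$ in the subtree of that child, together with the path from $S_i$ to $p$.

One of the two cases occurs at least $n^2$ times, and the trees $Y_p$ of that case are pairwise disjoint. By the Erd\H{o}s--Szekeres Theorem, we can choose $n$ of them whose indices $i$ are monotone along $P$. Extend them along $P$ until consecutive ones are adjacent, and contract them. Since $S$ is a tree, this gives an induced path, which will be $y_1\dots y_n$. Contract subpaths of $a_1\dots a_M$ so that the corresponding vertices $a_i$ form the path $x_1\dots x_n$, in the same order.

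Each $x_j$ is now the root of a complete $d$-ary tree of depth $d$ whose leaves are matched into the branch set of $y_j$. Embed the rooted tree $T_j$ of $H$ in it, avoiding the leaves. For each neighbour of $y_j$ in $T_j$, take a path from it through an unused child down to a leaf, and contract this path. Deleting all remaining vertices gives $H$.
\end{proof}

\section{Planar graphs with two adjacent apices}\label{sec:edge}

Let $H$ be a planar graph with an edge $uv$ such that $H-u-v$ is a forest. The branch sets of $u$ and $v$ are allowed to touch, so the ordinary version of Menger's Theorem is enough to construct them. Planarity enters through the following lemma. Call a subgraph of $H-u-v$ \emph{mixed} if it contains a neighbour of $u$ and a neighbour of $v$.

\begin{lemma}\label{lem:spine}
Every component $R$ of $H-u-v$ contains a path $P$ such that no component of $R-P$ is mixed.
\end{lemma}

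\begin{proof}
Let $P$ be a minimal non-empty subtree of $R$ such that no component of $R-P$ is mixed. Suppose that some vertex $x$ has degree at least three in $P$. Then three components of $R-x$ each contain a leaf $\ell$ of $P$. By minimality, the component of $R-(P-\ell)$ containing $\ell$ is mixed. So these three components of $R-x$ are mixed, and together with $u$, $v$, and $x$ they give a $K_{3,3}$ minor of $H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in the remaining case]
Attach a new \emph{red} leaf to each neighbour of $u$ in $H-u-v$, and a new \emph{blue} leaf to each neighbour of $v$. Join the paths from Lemma~\ref{lem:spine} into one path, the \emph{spine}, by adding a new vertex between consecutive paths and at the beginning. We obtain a tree $T^*$ in which no component outside the spine has both a red and a blue leaf. Let $d=|V(T^*)|$. Let $T$ be the complete $(2d+1)$-ary tree of depth $d$, and let $n$ be its number of leaves.

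Take $s$ from Corollary~\ref{cor:forest} for $T$ and $r=2n$, and suppose that $\cB$ is not $s$-dominated. We obtain a model $(U_x)_{x\in V(T)}$ whose branch sets are $2n$-open in a set $F$. Let $C=\beta(F)$. The sets $\beta(F\cup X)$ with $|X|<n$ are connected subsets of $C$ that pairwise intersect. The blocks of $G[C]$ are the bags of a tree-decomposition, so by the Helly property of subtrees some block $B$ meets all these sets.

For each leaf $\ell$ of $T$, add to $G[C]$ a new vertex $\ell^*$, adjacent to all vertices of $C$ that have a neighbour among the ports of $U_\ell$. No set $Y$ of fewer than $n$ vertices separates the new vertices from $B$. Indeed, some $\ell^*$ is not in $Y$, and it has a neighbour in $\beta(F\cup(Y\cap C))$, a connected set that avoids $Y$ and meets $B$. By Menger's Theorem there are $n$ disjoint paths from the new vertices to $B$. Replacing each $\ell^*$ by a suitable port, we get disjoint paths $W_\ell$ in $G$. The path $W_\ell$ starts at a port of $U_\ell$, otherwise lies in $C$, and meets $B$ exactly in its last vertex.

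As $n\ge3$, the block $B$ is $2$-connected. Every $2$-connected graph has a vertex ordering in which all non-empty initial and final segments are connected \cite{LEC}. Fix such an ordering of $B$. Let the \emph{value} of a leaf $\ell$ of $T$ be the position of the last vertex of $W_\ell$, and let the value of any other vertex of $T$ be the median of the values of its children. Let $p$ be the value of the root.

Let $U$ consist of the first $p$ vertices of $B$ and the paths $W_\ell$ that end there. Let $U'$ consist of the other vertices of $B$ and the other paths $W_\ell$. These two sets are disjoint and connected, and they touch. Among the branch sets of $T$, the set $U$ touches exactly those of the leaves of value at most $p$, and $U'$ touches exactly those of the other leaves.

Colour a vertex of $T$ red if its value is less than $p$, and blue if it is greater than $p$. The values of siblings are distinct. So the uncoloured vertices form a path from the root to a leaf, and each non-leaf on this path has $d$ red and $d$ blue children. Each coloured non-leaf has at least $d$ children of its own colour.

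We can therefore embed $T^*$ among the non-leaves of $T$, mapping the spine to an initial part of the uncoloured path, and each red or blue leaf to a vertex of the same colour. From the image of each such leaf, follow a path of that colour down to a leaf of $T$, and contract this path into the parent of its first vertex. Delete the new vertices of the spine and the unused vertices of $T$. With $U$ and $U'$ as the branch sets of $u$ and $v$, we have a model of $H$, a contradiction.
\end{proof}

\section{An approximate Menger theorem and the induced Erd\H{o}s--P\'osa property}\label{sec:EP}

We follow the way in which Robertson and Seymour \cite{RS} deduce packing and covering results from the Grid Theorem. Throughout this section, $G$ is a graph in which every bramble is $s$-dominated. For a family $\cF$ of connected sets, let $\tau(\cF)$ be the least size of a set that touches all of its members.

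\begin{lemma}\label{lem:notone}
Let $\mathcal{P}$ be a collection of vertex sets of $G$ that is closed under taking supersets. Then there is a set $X$ with $|X|\le2s$ such that the number of components of $G-N[X]$ in $\mathcal{P}$ is not one.
\end{lemma}

\begin{proof}
Otherwise, let $C_X$ be the unique such component for each $X$ with $|X|\le2s$. If $|X|,|Y|\le s$, then $C_{X\cup Y}\subseteq C_X\cap C_Y$. So the sets $C_X$ with $|X|\le s$ form a bramble. It is not $s$-dominated, as $X$ does not touch $C_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:menger}]
Let $s=s(H)$, and let $p$ be the largest number of pairwise anticomplete members of $\cF$. We may assume that $p\ge1$, and we show by induction that $\tau(\cF)\le2s(2p-1)$. Take $X$ from Lemma~\ref{lem:notone} for the collection of sets that contain a member of $\cF$. If no component of $G-N[X]$ contains a member, then $\tau(\cF)\le2s$. Otherwise $q\ge2$ components do. The corresponding numbers $p_1,\dots,p_q$ for the members inside these components sum to at most $p$, so
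\[
\tau(\cF)\le2s+\sum_{i\in[q]}2s(2p_i-1)\le2s(2p-1).\qedhere
\]
\end{proof}

Since the graph $H$ in Theorem~\ref{thm:EP} may be disconnected, we also need a version for several families. Let $w_1=1$ and $w_q=3w_{q-1}+2s$ for $q\ge2$.

\begin{lemma}\label{lem:colourful}
Let $\cF_1,\dots,\cF_q$ be families of connected sets in $G$ with $\tau(\cF_i)\ge w_q$ for all $i$. Then one can choose a member of each family so that the chosen sets are pairwise anticomplete.
\end{lemma}

\begin{proof}
We use induction on $q$, where $q=1$ is trivial. Let $q\ge2$ and $w=w_{q-1}$. For $W\subseteq V(G)$, let $\tau_i(W)$ be the value of $\tau$ on the members of $\cF_i$ inside $W$. Call $W$ \emph{large} if $\tau_i(W)\ge w$ for some $i$. Take $X$ from Lemma~\ref{lem:notone} for the large sets. Whenever the components of $G-N[X]$ are split into two groups with unions $W_1$ and $W_2$, we have $\tau_i(W_1)+\tau_i(W_2)\ge3w$ for all $i$.

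There is such a split with $W_1$ and $W_2$ both large. This is clear if two components are large. If none is, let $W_1$ be a minimal large union of components. Then $\tau_i(W_1)<2w$ for all $i$, so $W_2$ is large too.

We can now assign each index $i$ to a set $W_j$ with $\tau_i(W_j)\ge w$ in such a way that both sets receive an index. Since $W_1$ and $W_2$ are anticomplete, the lemma follows by applying induction inside each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EP}]
Suppose that $G$ does not have $kH$ as an induced minor. Since $kH$ is an induced minor of a forest-ladder, every bramble of $G$ is $s$-dominated for $s=s(kH)$. Let $H_1,\dots,H_q$ be the components of $kH$, and let $\cF_i$ be the family of vertex sets of models of $H_i$ in $G$. By Lemma~\ref{lem:colourful}, there are an index $i$ and a set $X$ of fewer than $w_q$ vertices that touches every member of $\cF_i$. Then $G-N[X]$ has no model of $H_i$, and hence no model of $H$.
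\end{proof}

\end{document}
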